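\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\Pp}{\mathsf P}
\newcommand{\hb}{\mathsf h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\1}{\mathbf 1}
\newcommand{\op}{o_{\Pp}(1)}

\title[Extreme singular values of symmetric random tensors]{Extreme Singular Values of Symmetric Random Tensors of Large Degree}
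\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be uniform on $\{-1,1\}^n$, and let $\Xi$ be the $D\times m$ matrix whose columns list the distinct entries of $m$ independent copies of $X^{\otimes d}$. Suppose that $m/D\to\lambda\ne1$ and $d/n\to\alpha<1/2$. We prove that the extreme singular values of $\Xi$ obey the Bai--Yin law,
\[
 s_{\min}(\Xi)/\sqrt D\to\abs{1-\sqrt\lambda},\qquad
 s_{\max}(\Xi)/\sqrt D\to1+\sqrt\lambda,
\]
when $\alpha<\alpha_*=0.1100\ldots$, the point at which the binary entropy equals $1/2$. Above $\alpha_*$ the sample contains clusters of nearby points. We find the limits there as well, outside a discrete set of transition points. The smallest nonzero singular value is of order $\sqrt D$ for every $\alpha<1/2$, and it has the Gaussian limit when $\lambda$ is close to one. For arbitrary independent subgaussian coordinates, the smallest singular value of $(1-\varepsilon)\binom nd$ copies of $X^{\otimes d}$ is asymptotic to $(1-\sqrt{1-\varepsilon})n^{d/2}$ if $d^3\log n=o(n)$, and this range is sharp. For points on the sphere, the Bai--Yin law holds in isotropic position for all $d=O(n)$. These results address three questions of Vershynin on the conditioning of random tensors. The proof does not use concentration of quadratic forms, which fails at linear degree.
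\end{abstract}

\maketitle

\section{Introduction}

Let $\Xi$ be a $D\times m$ matrix of independent, identically distributed, standardized entries with a finite fourth moment. If $m/D\to\lambda$, its extreme singular values are asymptotic to $\abs{1\pm\sqrt\lambda}\sqrt D$; see Bai and Yin \cite{BaiYin}. We study matrices whose columns are random tensors. A column may then have exponentially many entries although it is determined by $n$ random signs.

The conditioning of such matrices was the motivation for Vershynin's concentration inequalities for tensors \cite{Vershynin}. He considered $(1-\varepsilon)n^d$ copies of $x_1\otimes\cdots\otimes x_d$, with independent subgaussian factors in $\R^n$. He proved that the smallest singular value is at least $\sqrt\varepsilon/2$ when $d=o(\sqrt{n/\log n})$. Among the open problems in that paper are the following three. Is the correct order $\varepsilon n^{d/2}$, as it is for $d=1$? Can the degree be proportional to $n$? Does the result hold for the symmetric tensor $X^{\otimes d}$?

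Several parts of the symmetric problem have been studied. Hu proved sharp concentration bounds for convex Lipschitz functions of $X^{\otimes d}$ \cite{Hu}; they are informative for $d\lesssim\sqrt n$. For sign vectors, linear independence of nearly the maximal number of tensors was obtained through Reed--Muller codes, first for $d=o(\sqrt{n/\log n})$ \cite{ASW} and then for $d$ up to a small multiple of $n$ \cite{BHSS}. Luh reached the exact dimension for fixed $d$, and asked about conditioning and about growing degrees \cite{Luh}. The Marchenko--Pastur law for the bulk of the spectrum was proved in \cite{BVZ,Yaskov,ChengMikulincer}. Closest to the present paper are the results on extreme eigenvalues of Kogan, Nandy and Huang for kernel matrices of fixed degree \cite{KNH}, and of Ambainis, Harrow and Hastings for tensors with independent spherical factors \cite{AHH}.

We treat the three questions together, and we obtain the limits of the extreme singular values and not only their order. For sign vectors the results cover every degree $d\le(1/2-\delta)n$.

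The usual route to such a theorem is to show that every bounded quadratic form in a column is concentrated; see, for example, \cite{ChafaiTikhomirov}. At linear degree this is false (Proposition~\ref{prop:no-concentration}). We use the inner products between columns instead. Let $u(x)$ be the normalized tensor of a sign vector $x$. If $d/n\to\alpha$ and $x,y$ are at Hamming distance $t\le n/2$, then
\begin{equation}\label{eq:intro-kernel}
 \ip{u(x)}{u(y)}=(1-2\alpha)^t+o(1).
\end{equation}
The sample has $2^{n\hb(\alpha)+o(n)}$ points, where $\hb$ is the binary entropy. A fixed pattern of $N$ nearby points therefore occurs about $2^{n(1-N(1-\hb(\alpha)))}$ times. Thus the sample splits into clusters of at most $1/(1-\hb(\alpha))$ points, and the inner products between different clusters are exponentially small. We show that these clusters are the only source of deviation from the Gaussian answer. An eigenvalue $\theta$ of the Gram matrix of a cluster, with $\abs{\theta-1}>\sqrt\lambda$, corresponds to the value
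\[
 \theta+\frac{\lambda\theta}{\theta-1}
\]
for the whole matrix. This is the formula for spiked covariance models \cite{BaikSilverstein}. Local structures create outliers in a similar way in sparse random matrices \cite{TikhomirovYoussef,ADK}, and the graph of large inner products was used for covariance estimation by Tikhomirov \cite{Tikhomirov}.

The proof has two parts. The first concerns $x^{\mathsf T}(z-\Sigma)^{-1}x$, where $\Sigma=\sum_iu_iu_i^{\mathsf T}$ and $x$ is nearly orthogonal to each $u_i$. A martingale inequality bounds the $q$th moment of its fluctuation by a quantity of the same kind. This bound is a contraction only for $z\le-Cq$, far from the spectrum. The three-lines theorem carries it to bounded $z$ and divides the exponent of the error by $\sqrt q$. Markov's inequality then multiplies the exponent by $q$. Taking $q$ large gives an arbitrarily small polynomial failure probability.

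The second part excludes individual outliers. We add the columns one at a time and move a barrier $z$ ahead of the spectrum, keeping $\tr(z-\Sigma)^{-p}$ under control. The barrier method is due to Batson, Spielman and Srivastava \cite{BSS} and was applied to random matrices in \cite{SrivastavaVershynin,ChafaiTikhomirov}. Higher powers of the resolvent appear in \cite{ALO}. Our barrier follows, with a small margin, a characteristic of the Marchenko--Pastur equation; compare \cite{vonSoostenWarzel}. The first part supplies the speed at which it has to move.

\section{Main results}

All statements concern a sequence of models in which
\[
 D\to\infty,\qquad m/D\to\lambda\in(0,\infty)\setminus\{1\}.
\]
An event holds \emph{with high probability} if its probability tends to one, and $\op$ tends to zero in probability. Constants $c,C>0$ may depend on the fixed parameters of a statement, but not on $n$, $d$ or $D$. We write $\norm\cdot$ for the Euclidean norm and the operator norm.

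Given a random vector $\xi\in\R^D$, let $\Xi$ be the matrix whose columns are $m$ independent copies of $\xi$. Let $s_{\max}$ be its largest singular value, $s_{\min}$ its $\min(m,D)$th singular value, and $s_{\min}^+$ its smallest nonzero singular value. We say that $\xi$ \emph{obeys the Bai--Yin law} if
\[
 \frac{s_{\min}(\Xi)}{\sqrt D}=\abs{1-\sqrt\lambda}+\op,\qquad
 \frac{s_{\max}(\Xi)}{\sqrt D}=1+\sqrt\lambda+\op.
\]
Put
\[
 \psi_t(\theta)=\theta+\frac{t\theta}{\theta-1},\qquad \psi=\psi_\lambda.
\]
The function $\psi_t$ increases on each of the half-lines $\abs{\theta-1}\ge\sqrt t$, and $\psi_t(1\pm\sqrt t)=(1\pm\sqrt t)^2$.

We begin with sign vectors. Let $\mathcal S$ be one of the families
\[
 \{S\subset[n]:\abs S=d\},\qquad
 \{S\subset[n]:\abs S\le d,\ \abs S\equiv d\bmod2\}.
\]
The first indexes the off-diagonal entries of $X^{\otimes d}$, and the second indexes all of its distinct entries. After the normalization $X_n=1$, the second family gives all multilinear monomials of degree at most $d$ in $n-1$ variables. For $0\le\alpha<1/2$ put
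\[
 N_\alpha=\left\lfloor\frac1{1-\hb(\alpha)}\right\rfloor,\qquad
 \theta_\alpha=\inf_P\lambda_{\min}\Big[\big((1-2\alpha)^{\dist(x,y)}\big)_{x,y\in P}\Big].
\]
Here $\hb$ is the entropy in bits, $\dist$ is the Hamming distance, and $P$ ranges over sets of $N_\alpha$ points in a cube of any dimension. If $N_\alpha=1$, then $\theta_\alpha=1$. In general $\theta_\alpha\ge(2\alpha)^{N_\alpha-1}>0$ by Lemma~\ref{lem:pattern}.

\begin{theorem}\label{thm:signs}
Let $X$ be uniform on $\{-1,1\}^n$, let $\xi=(\prod_{j\in S}X_j)_{S\in\mathcal S}$, and let $D=\abs{\mathcal S}$. Assume that $d/n\to\alpha\in[0,1/2)$. With high probability, the rank of $\Xi$ is $D$ if $\lambda>1$, and is the number of distinct pairs $\{X,-X\}$ in the sample if $\lambda<1$. Moreover,
\begin{align}
 s_{\min}^+(\Xi)^2/D&\ge\psi\big(\min\{\theta_\alpha,1-\sqrt\lambda\}\big)-\op,\label{eq:signs-min}\\
 s_{\max}(\Xi)^2/D&\le\psi\big(\max\{N_\alpha,1+\sqrt\lambda\}\big)+\op.\label{eq:signs-max}
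\end{align}
Both bounds are asymptotic equalities unless $1/(1-\hb(\alpha))\in\{2,3,\ldots\}$.
\end{theorem}

Let $\alpha_*=0.1100\ldots$ be the solution of $\hb(\alpha_*)=1/2$ in $(0,1/2)$.

\begin{corollary}\label{cor:signs}
In Theorem~\ref{thm:signs}, the vector $\xi$ obeys the Bai--Yin law if $\alpha<\alpha_*$. For every $\alpha<1/2$ and every $\lambda\ge(1-\theta_\alpha)^2$,
\[
 s_{\min}^+(\Xi)=\big(\abs{1-\sqrt\lambda}+\op\big)\sqrt D.
\]
\end{corollary}

Thus $(1\pm\varepsilon)D$ sign tensors have smallest nonzero singular value of order $\varepsilon\sqrt D$ for every $\alpha<1/2$. The first phase beyond $\alpha_*$ is explicit. If $1/2<\hb(\alpha)<2/3$, then $N_\alpha=2$ and $\theta_\alpha=2\alpha$. For $\lambda<(1-2\alpha)^2$ the two limits are then
\[
 2\alpha\Big(1-\frac\lambda{1-2\alpha}\Big)\qquad\text{and}\qquad2(1+\lambda).
\]

We next consider the coordinates studied in \cite{Vershynin,Hu}. The columns no longer have equal norms, and this produces a different threshold.

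\begin{theorem}\label{thm:subgaussian}
Let $X_1,\ldots,X_n$ be independent, with $\E X_j=0$, $\E X_j^2=1$ and $\norm{X_j}_{\psi_2}\le K$. Put $\xi=(\prod_{j\in S}X_j)_{\abs S=d}$ and $D=\binom nd$.
\begin{enumerate}
\item[(a)] If $d^3\log n=o(n)$, then $\xi$ obeys the Bai--Yin law. If also $\lambda<1$, the $n^d\times m$ matrix of independent copies of $X^{\otimes d}$ has smallest singular value
\begin{equation}\label{eq:full-tensor}
 \big(1-\sqrt\lambda+\op\big)n^{d/2}.
\end{equation}
\item[(b)] If the $X_j$ are symmetric and identically distributed, then $\sqrt D\,\xi/\norm\xi$ obeys the Bai--Yin law for all $d\le c_Kn$. Here $c_K>0$ depends only on $K$.
\end{enumerate}
\end{theorem}

The degree condition in (a) is sharp by Proposition~\ref{prop:norm-threshold}. For $\lambda<1$, part (b) shows that $s_{\min}(\Xi)$ is comparable to the length of the shortest column. For Gaussian directions we can use the full space of symmetric tensors and any linear degree.

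\begin{theorem}\label{thm:sphere}
Let $X$ be uniform on $S^{n-1}$. Let $\xi$ list the values at $X$ of an orthonormal basis of the homogeneous polynomials of degree $d$ in $L_2(S^{n-1})$, so that $D=\binom{n+d-1}d$. If $d=O(n)$, then $\xi$ obeys the Bai--Yin law.
\end{theorem}

For independent sign factors, no restriction on the degree remains.

\begin{theorem}\label{thm:simple}
Let $\xi$ be the tensor product of $d$ independent uniform vectors in $\{-1,1\}^n$. If $n\ge7$ and $D=n^d\to\infty$, then $\xi$ obeys the Bai--Yin law.
\end{theorem}

All four theorems follow from one statement about unit vectors. Fix $\beta\in(0,1)$. Let $u$ take values in a set $\mathcal X\subset S^{D-1}$, and assume that
\begin{equation}\label{eq:H}
 \E uu^{\mathsf T}=\frac ID,\qquad
 \Pp\{\abs{\ip ux}>D^{-\beta}\}\le D^{-1-\beta}\quad(x\in\mathcal X).
\end{equation}
Let $u_1,\ldots,u_m$ be independent copies of $u$, and put $\Sigma=\sum_iu_iu_i^{\mathsf T}$. Write $x\sim y$ if $\abs{\ip xy}>D^{-\beta}$. This defines a graph on $[m]$, whose connected components we call \emph{clusters}. A \emph{repetition} is a pair $i\ne j$ with $u_i=\pm u_j$. For a cluster $F$, let $\Gamma_F$ be the Gram matrix of one representative of each line $\R u_i$, $i\in F$. Put
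\[
 \Theta_+=\max_F\Big\lVert\sum_{i\in F}u_iu_i^{\mathsf T}\Big\rVert,\qquad
 \Theta_-=\min_F\lambda_{\min}(\Gamma_F),
\]
and let $\Theta_-'$ be the same minimum over clusters without repetitions, with $\min\emptyset=\infty$. Finally, put $\ell_+=\norm\Sigma$, and let $\ell_-$ be the $r$th largest eigenvalue of $\Sigma$. Here $r=D$ if $\lambda>1$, and $r$ is the number of distinct lines $\R u_i$ if $\lambda<1$.

\begin{theorem}\label{thm:cluster}
Assume \eqref{eq:H}. The empirical spectral distribution of $\Sigma$ converges in probability to the Marchenko--Pastur law $\nu_\lambda$, and
\begin{gather*}
 \ell_+=\psi\big(\max\{\Theta_+,1+\sqrt\lambda\}\big)+\op,\\
 \psi\big(\min\{\Theta_-,1-\sqrt\lambda\}\big)-\op
 \le\ell_-\le
 \psi\big(\min\{\Theta_-',1-\sqrt\lambda\}\big)+\op.
\end{gather*}
\end{theorem}

\begin{corollary}\label{cor:no-clusters}
If \eqref{eq:H} holds with $D^{-2-\beta}$ in place of $D^{-1-\beta}$, then $\sqrt D\,u$ obeys the Bai--Yin law.
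\end{corollary}

\begin{proof}
The expected number of edges is at most $m^2D^{-2-\beta}\to0$. If there are no edges, then $\Theta_+=\Theta_-=\Theta_-'=1$.
\end{proof}

\section{Resolvents at incoherent vectors}\label{sec:resolvent}

Throughout this section we assume \eqref{eq:H}. Put $\Lambda=\lambda+1$, and take $D$ so large that $m\le\Lambda D$. With $t_\pm=(1\pm\sqrt t)^2$, the Marchenko--Pastur law is
\[
 \nu_t=(1-t)_+\delta_0+\frac{\sqrt{(t_+-y)(y-t_-)}}{2\pi y}\1_{[t_-,t_+]}(y)\,dy.
\]
Its Stieltjes transform $g_t(z)=\int(z-y)^{-1}\,d\nu_t(y)$ satisfies $z=1/g_t+t/(1-g_t)$. For real $\theta\ne0$ with $\abs{\theta-1}>\sqrt t$,
\begin{equation}\label{eq:inverse}
 \psi_t(\theta)\notin\supp\nu_t,\qquad g_t(\psi_t(\theta))=1/\theta.
\end{equation}

We first work on the negative real axis. For $\tau\ge4\Lambda$ and $0\le k\le m$, put $r_k=-g_{k/D}(-\tau)$. Then
\begin{equation}\label{eq:r}
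 0<r_k\le\frac1\tau,\qquad
 \frac1{r_k}=\tau+\frac{k/D}{1+r_k},\qquad
 \abs{r_k-r_{k-1}}\le\frac1D.
\end{equation}
The last bound follows by differentiating the equation with respect to $t=k/D$.

\begin{lemma}\label{lem:fluctuation}
There is $C_0=C_0(\Lambda)\ge4\Lambda$ with the following property. Let $v,v_1,v_2,\ldots$ be independent and identically distributed, with $\norm v\le1$ and $D\,\E vv^{\mathsf T}\preceq I$. Put
\[
 R_k=\Big(\tau+\sum_{j\le k}v_jv_j^{\mathsf T}\Big)^{-1},\qquad
 \varepsilon=\max_{k\le m}\norm{\E R_k-r_kI}.
\]
If $q\ge2$, $\tau\ge C_0q$, $k\le m$ and $\norm x\le1$, then
\[
 \norm{x^{\mathsf T}(R_k-r_kI)x}_{L_q}\le\big(D\,\E\abs{\ip xv}^q\big)^{1/q}+2\varepsilon.
\]
\end{lemma}

\begin{proof}
Fix $y$ with $\norm y\le1$. Let $R^{(j)}$ be $R_k$ with the $j$th vector omitted, and let $\E_j$ denote conditioning on $v_1,\ldots,v_j$. We have
\[
 x^{\mathsf T}(R_k-\E R_k)y=\sum_{j\le k}\Delta_j,\qquad
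 \Delta_j=(\E_j-\E_{j-1})\,x^{\mathsf T}(R_k-R^{(j)})y.
\]
The Sherman--Morrison formula gives
\[
 \abs{x^{\mathsf T}(R_k-R^{(j)})y}\le\abs{x^{\mathsf T}R^{(j)}v_j}\,\abs{v_j^{\mathsf T}R^{(j)}y}.
\]
We use the martingale Rosenthal inequality \cite{Hitczenko}: with an absolute constant $C$,
\[
 \Big\lVert\sum_j\Delta_j\Big\rVert_{L_q}\le Cq\Big[\Big\lVert\sum_j\E_{j-1}\Delta_j^2\Big\rVert_{L_{q/2}}^{1/2}+\Big(\sum_j\E\abs{\Delta_j}^q\Big)^{1/q}\Big].
\]
Write $R=R_{k-1}$, which has the law of each $R^{(j)}$, and put
\[
 Q=D\,\E_v\big[(x^{\mathsf T}Rv)^2(v^{\mathsf T}Ry)^2\big],\qquad
 J(y)=D\,\E\big[\abs{x^{\mathsf T}Rv}^q(v^{\mathsf T}Ry)^2\big].
\]
By the triangle inequality and conditional Jensen, $\norm{\sum_j\E_{j-1}\Delta_j^2}_{L_{q/2}}\le\Lambda\norm Q_{L_{q/2}}$. The weight $D(v^{\mathsf T}Ry)^2$ has $v$-mean at most $\tau^{-2}$, so H\"older's inequality gives $\E Q^{q/2}\le\tau^{2-q}J(y)$. Since $\abs{v^{\mathsf T}Ry}\le1/\tau$, we also have $\sum_j\E\abs{\Delta_j}^q\le2^q\Lambda\tau^{2-q}J(y)$. For a suitable $C_0$ and $\tau\ge C_0q$, it follows that
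\begin{equation}\label{eq:J}
 \E\abs{x^{\mathsf T}(R_k-\E R_k)y}^q\le2^{-q}\tau^2J(y).
\end{equation}

Put $f_k=(D\,\E\abs{x^{\mathsf T}R_kv}^q)^{1/q}$ and $\iota=(D\,\E\abs{\ip xv}^q)^{1/q}$. Take for $y$ an independent copy of $v$. Then $D\,\E_y(v^{\mathsf T}Ry)^2\le\tau^{-2}$, so \eqref{eq:J} yields
\[
 \big(D\,\E\abs{x^{\mathsf T}(R_k-\E R_k)v}^q\big)^{1/q}\le f_{k-1}/2.
\]
For every deterministic $w$ we have $D\,\E\abs{\ip wv}^q\le\norm w^q$. Applying this to $w=(\E R_k-r_kI)x$, we obtain
\[
 f_k\le f_{k-1}/2+\iota+\varepsilon.
\]
Since $f_0\le\iota$, induction gives $f_k\le2(\iota+\varepsilon)$. Finally, take $y=x$ in \eqref{eq:J} and use $\tau^2J(x)\le f_{k-1}^q$. This gives $\norm{x^{\mathsf T}(R_k-\E R_k)x}_{L_q}\le\iota+\varepsilon$, and the lemma follows.
\end{proof}

The same contraction identifies the mean.

\begin{lemma}\label{lem:mean}
Take $v=u$ in Lemma~\ref{lem:fluctuation}, and let $\tau\ge4C_0$. Then, for all $k\le m$ and $x\in\mathcal X$,
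\[
 \varepsilon\le CD^{-\beta/4},\qquad
 \norm{x^{\mathsf T}(R_k-r_kI)x}_{L_4}\le CD^{-\beta/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:H}, $D\,\E\ip xu^4\le D^{-2\beta}+D^{-\beta}$ for $x\in\mathcal X$. Hence Lemma~\ref{lem:fluctuation} gives
\begin{equation}\label{eq:L4}
 \norm{x^{\mathsf T}(R_k-r_kI)x}_{L_4}\le2D^{-\beta/4}+2\varepsilon.
\end{equation}
It remains to bound $\varepsilon$. Let $k\ge1$, let $u$ be independent of $R_{k-1}$, and put $a=u^{\mathsf T}R_{k-1}u$. The identity $(\tau+\sum_{j\le k}u_ju_j^{\mathsf T})R_k=I$ and Sherman--Morrison give
\[
 I=\tau\,\E R_k+\frac{k/D}{1+r_k}\,\E R_{k-1}+B,\qquad
 B=k\,\E\Big[uu^{\mathsf T}R_{k-1}\Big(\frac1{1+a}-\frac1{1+r_k}\Big)\Big].
\]
For unit vectors $w,w'$, the Cauchy--Schwarz inequality gives
\[
 \abs{w^{\mathsf T}Bw'}\le\Lambda\big(D\,\E\ip wu^2(a-r_k)^2\big)^{1/2}\big(D\,\E(u^{\mathsf T}R_{k-1}w')^2\big)^{1/2}.
\]
Condition on $u$ in the first factor, and use \eqref{eq:r} and \eqref{eq:L4}. Since $\tau\ge4\Lambda$, we get $\norm B\le(2D^{-\beta/4}+2\varepsilon+1/D)/4$. Also,
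\[
 0\preceq\E R_{k-1}-\E R_k\preceq\E R_{k-1}uu^{\mathsf T}R_{k-1}\preceq I/D.
\]
The equation in \eqref{eq:r} now gives $\norm{\E R_k-r_kI}\le r_k(\norm B+\Lambda/D)$. Taking the maximum over $k$ yields $\varepsilon\le\varepsilon/2+CD^{-\beta/4}$.
\end{proof}

We now move to real points near the spectrum. For $\emptyset\ne F\subset[k]$, put
\[
 \Sigma_{k,F}=\sum_{j\in[k]\setminus F}u_ju_j^{\mathsf T}\1_{\{u_j\not\sim u_i\text{ for all }i\in F\}},\qquad
 G_{k,F}(z)=(z-\Sigma_{k,F})^{-1}.
\]

\begin{proposition}\label{prop:local}
Fix $A,Z,N_0\ge1$ and $\kappa\in(0,1)$. There are $\gamma>0$ and $\eta_D\to0$ such that, for all large $D$, all $k\le m$ and all $F$ with $\abs F\le N_0$, the following event $\mathcal A_{k,F}$ has probability at least $1-D^{-A}$. Whenever $z\in[-Z,Z]$ satisfies
\[
 \dist(z,\supp\nu_{k/D})\ge\kappa,\qquad\norm{G_{k,F}(z)}\le D^\gamma,
\]
we have, for all $i,j\in F$,
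\[
 \abs{u_i^{\mathsf T}G_{k,F}(z)u_j-g_{k/D}(z)\ip{u_i}{u_j}}\le\eta_D,\qquad
 \norm{G_{k,F}(z)u_i}\le3/\kappa.
\]
\end{proposition}

\begin{proof}
Condition on $(u_i)_{i\in F}$. By polarization, it suffices to study the vectors $x=(u_i\pm u_j)/2$. Let $\sigma$ be the spectral measure of $\Sigma_{k,F}$ at $x$, put $\sigma_0=\norm x^2\nu_{k/D}$, and define
\[
 H(z)=\int\frac{d(\sigma-\sigma_0)(y)}{z-y},\qquad z\in\mathbb C\setminus[0,\infty).
\]

\medskip
\noindent\textit{The negative axis.}
The matrix $\Sigma_{k,F}$ is built from $k-\abs F$ independent copies of the vector $v$ that equals $u$ if $u\not\sim u_i$ for all $i\in F$, and equals zero otherwise. The probability that any of $m$ vectors is replaced by zero is at most $\Lambda N_0D^{-\beta}$. By Lemma~\ref{lem:mean}, the quantity $\varepsilon$ for $v$ is therefore at most $CD^{-\beta/4}$. Also $\abs{\ip xv}\le D^{-\beta}$, so $D\,\E\abs{\ip xv}^q\le D^{-\beta(q-2)}$. Lemma~\ref{lem:fluctuation} and \eqref{eq:r} give
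\begin{equation}\label{eq:ray}
 \norm{H(-\tau)}_{L_q}\le CD^{-\beta/4}\qquad(q\ge4,\ \tau\ge C_0q).
\end{equation}

\medskip
\noindent\textit{Analytic continuation.}
Let $\mathcal L=\{y+i:\abs y\le Z+2\}$. Write $z=-w^2$ with $\operatorname{Re}w>0$. Choose $a>0$, depending only on $Z$, so that $\operatorname{Re}w\ge2a$ for $z\in\mathcal L$. Put $b=\sqrt{C_0q}$, with $q$ so large that $\abs w\le b$ for $z\in\mathcal L$. For $y\ge0$ we have $\abs{w^2+y}=\abs{w+i\sqrt y}\,\abs{w-i\sqrt y}\ge(\operatorname{Re}w)^2$. Hence the $L_q$-valued analytic function
\[
 \zeta\longmapsto H\big(-(a+b\sin\zeta)^2\big),\qquad0\le\operatorname{Re}\zeta\le\pi/2,
\]
is bounded by $2/a^2$. On the line $\operatorname{Re}\zeta=\pi/2$, the number $a+b\sin\zeta$ is real and at least $b$, so \eqref{eq:ray} applies.

Every point of $\mathcal L$ corresponds to some $\zeta$ in the strip with $\abs{\sin\zeta}\le1$ and $\operatorname{Re}\sin\zeta\ge a/b$. The first inequality gives $\cosh(\operatorname{Im}\zeta)\le\sqrt2$, and the second then gives $\operatorname{Re}\zeta\ge a/(\sqrt2b)$. The three-lines theorem yields
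\[
 \norm{H(z)}_{L_q}\le CD^{-c/\sqrt q},\qquad z\in\mathcal L,
\]
where $c$ does not depend on $q$. By Markov's inequality,
\[
 \Pp\{\abs{H(z)}>D^{-c/(2\sqrt q)}\}\le C^qD^{-c\sqrt q/2}.
\]
Fix $q$ with $c\sqrt q/2\ge A+2$. The function $H$ is $2$-Lipschitz on $\mathcal L$, so we may take a union bound over a $D^{-1}$-net and over the vectors $x$. We obtain $\gamma_0>0$ such that, with probability at least $1-D^{-A}$,
\begin{equation}\label{eq:segment}
 \sup_{\mathcal L}\abs H\le D^{-\gamma_0}
\end{equation}
for all these $x$. The rest of the proof is deterministic.

\medskip
\noindent\textit{Return to the real axis.}
Let $z$ be as in the statement. Put $L=\frac12\gamma_0\log D$ and $f(y)=e^{-L(y-z)^2}$. Apply Cauchy's formula on the two lines at distance one from the real axis, where $\abs H\le2$ and $\abs{f(z+y\pm i)}=e^{L(1-y^2)}$. Using \eqref{eq:segment} for $\abs y\le2$, we get
\[
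 \Big\lvert\int f\,d(\sigma-\sigma_0)\Big\rvert\le C\big(e^LD^{-\gamma_0}+e^{-3L}\big)\le Ce^{-L}.
\]
Moreover, $\int f\,d\sigma_0\le e^{-L\kappa^2}$. On $J=[z-\kappa/2,z+\kappa/2]$ we have $f\ge e^{-L\kappa^2/4}$. Therefore
\[
 \sigma(J)\le Ce^{-3L\kappa^2/4}=CD^{-3\gamma},\qquad\gamma:=\gamma_0\kappa^2/8.
\]
Since $\norm{G_{k,F}(z)}\le D^\gamma$, it follows that $\norm{G_{k,F}(z)x}^2\le4/\kappa^2+CD^{-\gamma}$. This proves the second assertion.

Let $\varphi_z$ be the continuous function that equals $1/(z-y)$ outside $J$ and is linear on $J$. The bound on $\sigma(J)$ gives
\[
 x^{\mathsf T}G_{k,F}(z)x-\norm x^2g_{k/D}(z)=\int\varphi_z\,d(\sigma-\sigma_0)+O(D^{-2\gamma}).
\]
The integral tends to zero, uniformly over $z$, $k$, $x$ and all $\sigma$ satisfying \eqref{eq:segment}. Otherwise, pass to a subsequence along which $z$ converges and $\sigma,\sigma_0$ converge vaguely. The two limits have the same Stieltjes transform on $\mathcal L$, so they coincide. Since $\varphi_z$ vanishes at infinity, this is a contradiction.
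\end{proof}

\section{Inner products of tensor powers}\label{sec:kernel}

This section contains the estimates needed to verify \eqref{eq:H}. For $d=o(n)$, a moment comparison is enough.

\begin{lemma}\label{lem:eighth}
Let $P$ be a multilinear polynomial of degree at most $d$ in coordinates as in Theorem~\ref{thm:subgaussian}. Then $\norm P_{L_8}\le C_K^d\norm P_{L_2}$. If $P$ is a homogeneous polynomial of degree $d$ on $S^{n-1}$, then $\norm P_{L_8}\le7^{d/2}\norm P_{L_2}$.
\end{lemma}

\begin{proof}
Write $P=\E P+\sum_jX_jP_j(X_1,\ldots,X_{j-1})$, where $\deg P_j\le d-1$. The Burkholder and Minkowski inequalities give
\[
 \norm P_{L_8}^2\le2(\E P)^2+CK^2\sum_j\norm{P_j}_{L_8}^2.
\]
The first claim follows by induction on $d$. For the second, write a standard Gaussian vector as the product of its length $\varrho$ and an independent direction. Apply Gaussian hypercontractivity \cite{ODonnell}, and use $\norm{\varrho^d}_{L_8}\ge\norm{\varrho^d}_{L_2}$.
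\end{proof}

In each tensor model above $D\ge(n/d)^d$, and the entries of $\xi$ are orthonormal. Thus, for every unit vector $x$,
\begin{equation}\label{eq:small-degree}
 \Pp\{\abs{\ip\xi x}>y\}\le C^dy^{-8},
 \qquad\text{and }C^d=D^{o(1)}\text{ if }d=o(n).
\end{equation}

At linear degree we estimate the inner products directly. In the setting of Theorem~\ref{thm:signs}, put $u(x)=\xi(x)/\sqrt D$. Then $\ip{u(x)}{u(y)}=\mathcal K(\dist(x,y))$ for a function $\mathcal K$ with $\mathcal K(n-t)=(-1)^d\mathcal K(t)$. Also, $u(x)=\pm u(y)$ exactly when $x=\pm y$.

\begin{lemma}\label{lem:cube}
If $d/n\to\alpha\in(0,1/2)$, then
\[
 \abs{\mathcal K(t)}\le Ce^{-ct}\quad(0\le t\le n/2),\qquad
 \max_{0\le t\le n/2}\abs{\mathcal K(t)-(1-2\alpha)^t}\to0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K_j(t)=\E(-1)^{\abs{S\cap[t]}}$, where $S$ is a uniform $j$-element subset of $[n]$. The function $\mathcal K$ is an average of the $\mathcal K_j$ with $j\le d$, and the weight of $\mathcal K_j$ is at most $e^{-c(d-j)}$. In particular, the indices $j<d/2$ contribute at most $Ce^{-cn}$.

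Let $d/2\le j\le d$, and put $a=j/n$ and $b=2a(1-a)$. Extracting a coefficient of the generating function gives
\[
 \mathcal K_j(t)\,\Pp\{\mathrm{Bin}(n,a)=j\}
 =\frac1{2\pi}\int_{-\pi}^\pi(1-a-ae^{i\phi})^t(1-a+ae^{i\phi})^{n-t}e^{-ij\phi}\,d\phi.
\]
Since $\abs{1-a\pm ae^{i\phi}}^2=1-b(1\mp\cos\phi)$, the modulus of the integrand is at most
\[
 \exp\Big(-bt-\frac b2(n-2t)(1-\cos\phi)\Big).
\]
The binomial probability is at least $c/\sqrt n$. Thus $\abs{\mathcal K_j(t)}\le Ce^{-bt}$ for $t\le n/4$, and $\abs{\mathcal K_j(t)}\le C\sqrt n\,e^{-bt}\le Ce^{-bt/2}$ for $n/4\le t\le n/2$. This proves the first claim.

For fixed $t$ and $j=d-O(1)$, the law of $\abs{S\cap[t]}$ tends to $\mathrm{Bin}(t,\alpha)$. Hence $\mathcal K(t)\to(1-2\alpha)^t$. The first claim makes the convergence uniform.
\end{proof}

\begin{lemma}\label{lem:pattern}
For $0<\alpha<1/2$ we have $\theta_\alpha\ge(2\alpha)^{N_\alpha-1}$, with equality if $N_\alpha\le2$.
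\end{lemma}

\begin{proof}
Put $\rho=1-2\alpha$. Any $N$ distinct points of a cube are separated by some $r\le N-1$ coordinates. The matrix $(\rho^{\dist(x,y)})$ is the entrywise product of the corresponding matrix $M$ for these coordinates and the matrix $M'$ for the remaining ones. The matrix $M$ is a principal submatrix of
$\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)^{\otimes r}$, so $M\succeq(1-\rho)^rI$. The matrix $M'$ is positive semidefinite with unit diagonal. The Schur product theorem gives the bound. Two adjacent points give equality for $N=2$.
\end{proof}

\begin{lemma}\label{lem:sphere}
In Theorem~\ref{thm:sphere}, put $u(x)=\xi(x)/\sqrt D$ and assume $d/n\to\alpha\in(0,\infty)$. For every $\epsilon>0$ there is $c>0$ such that $\abs{\ip{u(x)}{u(y)}}\le Ce^{-cn}$ whenever the angle $\phi$ between $x$ and $y$ satisfies $\sin\phi\ge\epsilon$.
\end{lemma}

\begin{proof}
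By the addition theorem and Laplace's integral \cite{AtkinsonHan}, $\norm{u(x)}=1$ and $\ip{u(x)}{u(y)}$ is an average, over $j\le d$ with $j\equiv d\bmod2$, of
\[
 P_j(\cos\phi)=\E(\cos\phi+iY\sin\phi)^j.
\]
Here $Y$ is a coordinate of a uniform point of $S^{n-2}$. The levels up to $j$ have total weight $\binom{n+j-1}j/D\le e^{-c(d-j)}$, so the levels $j<d/2$ contribute at most $e^{-cn}$. For $j\ge d/2$,
\[
 \abs{P_j(\cos\phi)}\le(1-\epsilon^2/2)^{j/2}+\Pp\{Y^2>1/2\}\le Ce^{-cn}.\qedhere
\]
\end{proof}

\section{Proof of the cluster theorem}\label{sec:barrier}

We assume \eqref{eq:H} throughout. Put $\Sigma_k=\sum_{j\le k}u_ju_j^{\mathsf T}$, and let $\mathcal F_k$ be the $\sigma$-field generated by $u_1,\ldots,u_k$. To \emph{merge} a set of vectors means to replace each group of $w$ vectors $\pm x$ by the single vector $\sqrt w\,x$. Let $\widehat\Gamma_k$ be the Gram matrix of the merged system $u_1,\ldots,u_k$. It has the same nonzero eigenvalues as $\Sigma_k$, and $\ell_-=\lambda_{\min}(\widehat\Gamma_m)$ if $\lambda<1$.

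We shall use one algebraic identity. Let $V,W$ be matrices with $D$ rows, and let $z\ne0$ lie outside the spectrum of $VV^{\mathsf T}$. In the Gram matrix of $[V,W]$ minus $zI$, the Schur complement of the first block is
\begin{equation}\label{eq:schur}
 -z\big(I-W^{\mathsf T}(z-VV^{\mathsf T})^{-1}W\big).
\end{equation}

Put $N_0=\lfloor1/\beta\rfloor+1$. Given the parameters $Z$ and $\kappa$, apply Proposition~\ref{prop:local} with $A=N_0+5$.

\begin{lemma}\label{lem:good}
With high probability the following statements hold. Every cluster has at most $N_0$ elements. All the events $\mathcal A_{k,F}$ with $\abs F\le N_0$ occur. For all $k<m$,
\begin{equation}\label{eq:conditional}
 \Pp(\mathcal A_{k+1,\{k+1\}}^c\mid\mathcal F_k)\le D^{-2}.
\end{equation}
Finally, the matrices $P_j=D\,\E_u[uu^{\mathsf T}\1_{\{u\sim u_j\}}]$ satisfy
\begin{equation}\label{eq:neighbors}
 \Big\lVert\sum_{j\le m}P_j\Big\rVert\le D^{-\beta/2}.
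\end{equation}
\end{lemma}

\begin{proof}
The expected number of trees with $N_0+1$ vertices in the graph is at most $Cm^{N_0+1}D^{-(1+\beta)N_0}\to0$. The next two statements follow from a union bound and Markov's inequality.

By \eqref{eq:H}, $\norm{P_j}\le\tr P_j\le D^{-\beta}$ and $\sum_j\E P_j\preceq\Lambda D^{-\beta}I$. The matrix Chernoff inequality \cite{Tropp} states that independent matrices with $0\preceq P_j\preceq bI$ and $\sum_j\E P_j\preceq\mu I$ satisfy $\Pp\{\norm{\sum_jP_j}\ge y\}\le D(e\mu/y)^{y/b}$ for $y\ge e\mu$. This gives \eqref{eq:neighbors}.
\end{proof}

Fix $\theta_0\in\R$ and $\epsilon>0$. We treat three cases at once, each with a sign $s$ and an event $\mathcal H$:
\[
\begin{array}{llll}
 \text{(U)}&\theta_0>1+\sqrt\lambda,&s=1,&\mathcal H=\{\Theta_+\le\theta_0-\epsilon\};\\[2pt]
 \text{(L)}&\lambda<1,\ \epsilon<\theta_0<1-\sqrt\lambda,&s=-1,&\mathcal H=\{\Theta_-\ge\theta_0+\epsilon\};\\[2pt]
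 \text{(S)}&\lambda>1,\ \theta_0<1-\sqrt\lambda,&s=-1,&\mathcal H=\text{the sure event}.
\end{array}
\]
Define
\[
 \theta_k=\theta_0+s\epsilon k/D,\qquad z_k=\psi_{k/D}(\theta_k).
\]
We say that \emph{the barrier holds at time $k$} if $\Sigma_k\prec z_kI$ in case (U), if $\widehat\Gamma_k\succ z_kI$ in case (L), and if $\Sigma_k\succ z_kI$ in case (S). It holds at time zero.

\begin{proposition}\label{prop:barrier}
With high probability, either $\mathcal H$ fails or the barrier holds at time $m$.
\end{proposition}

\begin{proof}
By \eqref{eq:inverse} and compactness, there are $Z$ and $\kappa$ such that $\abs{z_k}\le Z$ and $\dist(z_k,\supp\nu_{k/D})\ge\kappa$ for all $k\le m$. In case (L), $z_k\ge\kappa$. Let $\gamma$ and $\eta_D$ be given by Proposition~\ref{prop:local}. Fix an even integer $p\ge4$ with $3/p<\gamma$, and put
\[
 \Phi_k=\tr(z_k-\Sigma_k)^{-p}.
\]
Suppose that the barrier holds at time $k<m$ and that $\Phi_k\le D^3$. For the next step, write
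\[
 z=z_{k+1},\quad\theta=\theta_{k+1},\quad\delta=z_{k+1}-z_k,\quad
 \omega=\frac\theta{\theta-1},\quad G=(z-\Sigma_k)^{-1}.
\]
We have $\partial_t\psi_t(\theta)=\omega$ and $\psi_t'(\theta)=1-t/(\theta-1)^2\ge c$ along the path. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:speed}
 \abs\delta\le C/D,\qquad s(D\delta-\omega)\ge c_0.
\end{equation}

\medskip
\noindent\textit{Moving the barrier.}
The spectrum of $\Sigma_k$ is at distance at least $D^{-3/p}$ from $z_k$. Thus no eigenvalue lies between $z_k$ and $z$, and $\norm G\le2D^{3/p}\le D^\gamma$. In case (U), $G\succ0$; in case (S), $G\prec0$; in case (L), the only positive eigenvalue of $G$ is $1/z$. In all cases,
\begin{equation}\label{eq:sign}
 \norm{G^{p+1}-s\abs G^{p+1}}\le C.
\end{equation}
Convexity of $y\mapsto\tr(y-\Sigma_k)^{-p}$ between $z_k$ and $z$ gives
\begin{equation}\label{eq:shift}
 \tr G^p\le\Phi_k-p\delta\tr G^{p+1}\le\Phi_k-ps\delta\tr\abs G^{p+1}+C.
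\end{equation}

\medskip
\noindent\textit{Adding a vector.}
For a unit vector $x$, put $a=x^{\mathsf T}Gx$ and $w=Gx$. Suppose that
\begin{equation}\label{eq:tame}
 \abs{1-a}\ge c,\qquad\norm w\le C.
\end{equation}
Then $(z-\Sigma_k-xx^{\mathsf T})^{-1}=G+ww^{\mathsf T}/(1-a)$. Expand the trace of the $p$th power. The terms with one factor $ww^{\mathsf T}$ sum to $p\,x^{\mathsf T}G^{p+1}x/(1-a)$. A term with $r\ge2$ such factors equals $(1-a)^{-r}\prod_{l\le r}w^{\mathsf T}G^{b_l}w$, where $\sum_lb_l=p-r$. By H\"older's inequality, the product is at most
\[
 \norm w^{2(r-1)}w^{\mathsf T}\abs G^{p-r}w\le C(1+x^{\mathsf T}G^px)
\]
in absolute value. Define the set of regular vectors by
\[
 \mathcal R_k=\{x\in S^{D-1}:\abs{x^{\mathsf T}Gx-1/\theta}\le\eta_D,\ \norm{Gx}\le3/\kappa\}.
\]
A regular vector satisfies \eqref{eq:tame}, with $1/(1-a)=\omega+O(\eta_D)$. Put
\[
 T(x)=\tr G^p+\big(ps\omega+C_1\eta_D+C_1\1_{\{x\notin\mathcal R_k\}}\big)x^{\mathsf T}\abs G^{p+1}x+C_1(1+x^{\mathsf T}G^px).
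\]
If $C_1$ is large enough, \eqref{eq:sign} and the expansion show that
\begin{equation}\label{eq:update}
 \tr(z-\Sigma_k-xx^{\mathsf T})^{-p}\le T(x)
\end{equation}
under \eqref{eq:tame}. We may also assume that $T(x)\ge\tr G^p$ for $x\notin\mathcal R_k$. Therefore $T\ge0$ everywhere, and \eqref{eq:update} also holds for every $x$ for which its left side is at most $\tr G^p$.

Now suppose that
\begin{equation}\label{eq:irregular}
 \big\lVert D\,\E_u[uu^{\mathsf T}\1_{\{u\notin\mathcal R_k\}}]\big\rVert\le2D^{-\beta/2}.
\end{equation}
Isotropy, \eqref{eq:speed} and \eqref{eq:shift} give
\begin{equation}\label{eq:drift}
 \E_uT(u)\le\Phi_k+C+\frac1D\Big[(o(1)-pc_0)\tr\abs G^{p+1}+C_1\tr G^p\Big]\le\Phi_k+C.
\end{equation}
In the last step we used that $C_1y^p-cy^{p+1}$ is bounded above for $y\ge0$.

\medskip
\noindent\textit{The step succeeds on the good event.}
Assume that $\mathcal H$ and the conclusions of Lemma~\ref{lem:good} hold. We claim that \eqref{eq:irregular} holds, that the barrier holds at time $k+1$, and that $\Phi_{k+1}\le T(u_{k+1})$.

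If $u_{k+1}$ has no neighbor among $u_1,\ldots,u_k$, then $\Sigma_{k+1,\{k+1\}}=\Sigma_k$. In that case $\mathcal A_{k+1,\{k+1\}}$ and \eqref{eq:inverse} imply $u_{k+1}\in\mathcal R_k$. By \eqref{eq:conditional}, the matrix in \eqref{eq:irregular} is thus bounded above by $\sum_jP_j+I/D$. Now \eqref{eq:neighbors} proves \eqref{eq:irregular}.

In case (S), adding $u_{k+1}$ moves the eigenvalues away from $z$. In case (L), if $u_{k+1}$ repeats an earlier vector, the rank is unchanged and the nonzero eigenvalues move away from $z$. In both situations the barrier holds and $\Phi_{k+1}\le\tr G^p$, so \eqref{eq:update} applies.

There remain case (U), and case (L) when $u_{k+1}$ is not a repetition. Let $F$ be the component of $k+1$ in the graph restricted to $[k+1]$. Let the columns of $V$ be the merged vectors $u_i$, $i\in F\setminus\{k+1\}$. Put $W=[V,u_{k+1}]$ and $G_F=G_{k+1,F}(z)$. Then
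\[
 \Sigma_k=\Sigma_{k+1,F}+VV^{\mathsf T}.
\]
We have $\norm{G_F}\le\norm G$. In case (U) this is monotonicity. In case (L), the nonzero eigenvalues of $\Sigma_{k+1,F}$ are those of a principal submatrix of $\widehat\Gamma_k$, so it follows from interlacing. Hence $\mathcal A_{k+1,F}$ applies, and
\[
 M:=I-W^{\mathsf T}G_FW=I-W^{\mathsf T}W/\theta+o(1),\qquad\norm{G_FW}\le C.
\]
In case (U), $W^{\mathsf T}W\preceq\Theta_+I$. In case (L), $W^{\mathsf T}W\succeq\Theta_-I$, since merging only multiplies the columns by factors that are at least one. On $\mathcal H$ we conclude that $sM\succeq cI$.

The Woodbury formula gives
\[
 G=G_F+G_FV(I-V^{\mathsf T}G_FV)^{-1}V^{\mathsf T}G_F.
\]
It follows that $\norm{Gu_{k+1}}\le C$. It also follows that $1-u_{k+1}^{\mathsf T}Gu_{k+1}$ is a Schur complement in $M$, so
\[
 s(1-u_{k+1}^{\mathsf T}Gu_{k+1})\ge c.
\]
Thus \eqref{eq:tame} holds, with constants that do not depend on $C_1$, and \eqref{eq:update} follows. The sign in the last display shows that the barrier holds at time $k+1$; in case (L) we use \eqref{eq:schur}. This proves the claim.

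\medskip
\noindent\textit{Conclusion.}
Let $\mathcal E_0$ be the sure event. Let $\mathcal E_{k+1}$ be the part of $\mathcal E_k$ on which $\Phi_k\le D^3$ and the three assertions of the claim hold. Then $\mathcal E_k\in\mathcal F_k$. The conditions $\Phi_k\le D^3$ and \eqref{eq:irregular} are $\mathcal F_k$-measurable, and $T\ge0$. Hence \eqref{eq:drift} gives
\[
 \E[\Phi_{k+1}\1_{\mathcal E_{k+1}}]\le\E[\Phi_k\1_{\mathcal E_k}]+C.
\]
Since $\Phi_0\le CD$, we get $\E[\Phi_k\1_{\mathcal E_k}]\le CD$ for all $k\le m$. The probability that $\mathcal E_k\cap\{\Phi_k>D^3\}$ occurs for some $k$ is therefore at most $C/D$. Outside this event, on $\mathcal H$ and the event of Lemma~\ref{lem:good}, the claim shows by induction that $\mathcal E_m$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Isotropy gives $D^{-1}\tr R_m=\E_uu^{\mathsf T}R_mu$. By Lemma~\ref{lem:mean},
\[
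 \E\abs{D^{-1}\tr R_m-r_m}\to0\qquad\text{for every }\tau\ge4C_0.
\]
Convergence of Stieltjes transforms on a half-line implies the Marchenko--Pastur law. In particular,
\begin{equation}\label{eq:bulk}
 \ell_+\ge(1+\sqrt\lambda)^2-\op,\qquad\ell_-\le(1-\sqrt\lambda)^2+\op.
\end{equation}

With high probability, $0\le\Theta_-\le\Theta_+\le N_0$. Apply Proposition~\ref{prop:barrier} to a finite grid of values of $\theta_0$, and then let the mesh and $\epsilon$ tend to zero. Since $\psi$ is continuous, this proves the upper bound for $\ell_+$ and the lower bound for $\ell_-$. If $\lambda<1$ and $\Theta_-$ is close to zero, we only use $\ell_-\ge0=\psi(0)$.

For the converse bounds, fix $\theta>1+\sqrt\lambda$ and $\epsilon>0$, and put $z=\psi_{m/D}(\theta)$. Suppose that $\ell_+\le z-\epsilon$. Let $F$ be a cluster, and let $W$ have columns $u_i$, $i\in F$. Then $\Sigma=\Sigma_{m,F}+WW^{\mathsf T}$, so $\norm{G_{m,F}(z)}\le1/\epsilon$ and $W^{\mathsf T}G_{m,F}(z)W\prec I$. On $\mathcal A_{m,F}$ this gives $\norm{W^{\mathsf T}W}\le\theta+o(1)$. Thus, with high probability, $\ell_+\le z-\epsilon$ implies $\Theta_+\le\theta+o(1)$.

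Similarly, let $\lambda<1$ and $0<\theta<1-\sqrt\lambda$, and suppose that $\ell_-\ge z+\epsilon$. Let $F$ be a cluster without repetitions. Interlacing gives $\norm{G_{m,F}(z)}\le C$, and \eqref{eq:schur} gives $W^{\mathsf T}G_{m,F}(z)W\succ I$. Hence $\Theta_-'\ge\theta-o(1)$ with high probability. A finite grid in $\theta$, together with \eqref{eq:bulk}, completes the proof.
\end{proof}

\section{Proof of the tensor theorems}\label{sec:tensors}

We pass freely to subsequences along which $d/n$ converges.

\begin{proof}[Proof of Theorem~\ref{thm:signs}, except for the last assertion]
The vector $u=\xi/\sqrt D$ has norm one and $\E uu^{\mathsf T}=I/D$. If $\alpha=0$, then \eqref{eq:small-degree} with $y=D^{2/5}$ verifies Corollary~\ref{cor:no-clusters} with $\beta=1/10$. This proves the entire theorem in that case.

Let $\alpha>0$, and write $N=N_\alpha$. We have $D=2^{n\hb(\alpha)+o(n)}$ and $(N+1)(1-\hb(\alpha))>1$. Choose $\epsilon\in(0,1/(2N))$ so small that
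\[
 \hb(\alpha)+\hb(\epsilon)<1,\qquad
 (N+1)(1-\hb(\alpha))-N\hb(\epsilon)>1.
\]
By Lemma~\ref{lem:cube}, if $\beta$ is small, then $u(x)\sim u(y)$ implies that $y$ is within distance $\epsilon n$ of $x$ or of $-x$. For fixed $x$, this event has probability at most
\[
 \pi_n=2\cdot2^{-n(1-\hb(\epsilon))}.
\]
After decreasing $\beta$, we have $\pi_n\le D^{-1-\beta}$, so \eqref{eq:H} holds. The expected number of trees with $N+1$ vertices is at most $Cm^{N+1}\pi_n^N\to0$. With high probability every cluster therefore has at most $N$ elements, and $\Theta_+\le N$.

Change the signs of the points of a cluster along a spanning tree, so that all their mutual distances are at most $N\epsilon n\le n/2$. This does not change the spectrum of its Gram matrix. Lemma~\ref{lem:cube} and interlacing now give $\Theta_-\ge\theta_\alpha-o(1)$. Theorem~\ref{thm:cluster} yields \eqref{eq:signs-max} and the lower bound in \eqref{eq:signs-min} for $\ell_-$. This lower bound is positive. Hence the rank is as stated, and $\ell_-=s_{\min}^+(\Xi)^2/D$.
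\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
If $\alpha<\alpha_*$, then $N_\alpha=\theta_\alpha=1$, and there are no repetitions with high probability. If $\lambda\ge(1-\theta_\alpha)^2$, the minimum in \eqref{eq:signs-min} is $1-\sqrt\lambda$. In both cases the opposite inequalities are given by \eqref{eq:bulk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgaussian}]
(a) We have $\log n\le\log D\le d\log n$. By Bernstein's inequality and a union bound, the event
\[
 \Omega=\Big\{\big\lvert\norm X^2-n\big\rvert\le C\sqrt{n\log D},\quad\max_jX_j^2\le C\log D\Big\}
\]
has probability at least $1-D^{-5}$. Moreover,
\[
 0\le\norm X^{2d}-d!\norm\xi^2\le\binom d2\max_jX_j^2\,\norm X^{2d-2}.
\]
Since $d^2\log D=o(n)$ and $d!D=(1+o(1))n^d$, it follows that, uniformly on $\Omega$,
\begin{equation}\label{eq:norms}
 \norm X^{2d}=(1+o(1))n^d,\qquad\norm\xi^2=(1+o(1))D.
\end{equation}

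Introduce the probability measure $d\widetilde\Pp=D^{-1}\norm\xi^2\,d\Pp$. Under $\widetilde\Pp$, the unit vector $u=\xi/\norm\xi$ satisfies $\E uu^{\mathsf T}=I/D$ exactly. By Lemma~\ref{lem:eighth} and Cauchy--Schwarz, $\widetilde\Pp(\Omega^c)\le D^{-5/2+o(1)}$. By \eqref{eq:small-degree} and \eqref{eq:norms}, for every unit vector $x$,
\[
 \widetilde\Pp\{\abs{\ip ux}>D^{-1/10}\}\le\widetilde\Pp(\Omega^c)+2\Pp\{\abs{\ip\xi x}>D^{2/5}/2\}\le D^{-21/10}.
\]
Thus Corollary~\ref{cor:no-clusters} applies under $\widetilde\Pp$.

The two measures have density ratio $1+o(1)$ on $\Omega$, and both give $\Omega^c$ probability $o(1/m)$. By rejection sampling, a $\Pp$-sample of size $m$ can be coupled so that, with high probability, it contains a $\widetilde\Pp$-sample of size $(1-o(1))m$. It can also be coupled so as to be contained in one of size $(1+o(1))m$. When columns are added, $s_{\max}$ increases, while $s_{\min}$ decreases if $m<D$ and increases if $m>D$. By \eqref{eq:norms}, replacing $\xi$ by $\sqrt D\,u$ changes all singular values by factors $1+o(1)$. This proves the Bai--Yin law. The first coupling and interlacing also give the Marchenko--Pastur law for $\Xi\Xi^{\mathsf T}/D$.

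Let $\lambda<1$. The Gram matrix of the full tensors is $d!\,\Xi^{\mathsf T}\Xi+B$, where $B\succeq0$ comes from the entries with a repeated index. This gives the lower bound in \eqref{eq:full-tensor}. By \eqref{eq:norms}, $\tr B=o(mn^d)$ with high probability. Hence $B$ is the sum of a matrix of rank $o(m)$ and a matrix of norm $o(n^d)$. Every neighborhood of $(1-\sqrt\lambda)^2$ contains a positive proportion of the eigenvalues of $\Xi^{\mathsf T}\Xi/D$. Weyl's inequalities give the upper bound.

(b) By the Paley--Zygmund and Chernoff inequalities, at least $cn$ coordinates satisfy $\abs{X_j}\ge1/2$, except with probability $e^{-c'n}$. Here $c,c'$ depend only on $K$. On this event, for $d\le cn/2$,
\[
 \norm\xi^2\ge4^{-d}\binom{\lceil cn\rceil}d\ge(c/8)^dD.
\]
If $c_K$ is small, then $e^{-c'n}\le D^{-4}$. We may therefore condition on $\xi\ne0$. The law of $u=\xi/\norm\xi$ is invariant under sign changes and permutations of the coordinates, so $\E uu^{\mathsf T}=I/D$. By \eqref{eq:small-degree},
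\[
 \Pp\{\abs{\ip ux}>D^{-1/10}\}\le2D^{-4}+C_K^dD^{-16/5}.
\]
Since $D\ge c_K^{-d}$, the right side is at most $D^{-3}$ when $c_K$ is small and $n$ is large. Corollary~\ref{cor:no-clusters} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
If $d=o(n)$, use \eqref{eq:small-degree} and Corollary~\ref{cor:no-clusters}. Let $d/n\to\alpha>0$. The angle $\phi$ between $X$ and a fixed point satisfies $\Pp\{\sin\phi<\epsilon\}\le\epsilon^{n-1}$. Since $D\le2^{n+d}$, we can fix $\epsilon$ so that this is at most $D^{-3}$. Lemma~\ref{lem:sphere} then verifies Corollary~\ref{cor:no-clusters} for a small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $Y$ be the average of $n$ independent signs. There are $q\ge6$ and $\delta>0$ such that $\E\abs Y^q\le n^{-2-\delta}$ for all $n\ge7$. Indeed, $\E Y^6\le15n^{-3}\le n^{-2.1}$ for $n\ge21$. For each of the remaining values of $n$, $\E\abs Y^q\to2^{1-n}<n^{-2}$ as $q\to\infty$.

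For $u=\xi/\sqrt D$ and $x$ in its support, $\ip ux$ is a product of $d$ independent copies of $Y$. Hence
\[
 \Pp\{\abs{\ip ux}>D^{-\beta}\}\le D^{q\beta-2-\delta}.
\]
Apply Corollary~\ref{cor:no-clusters} with $\beta=\delta/(q+1)$.
\end{proof}

\section{Sharpness and optimality}

\noindent\textit{All admissible clusters occur.}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:signs}]
If $N=N_\alpha=1$, the assertion follows from \eqref{eq:bulk}. Otherwise $N(1-\hb(\alpha))<1$ by assumption. Fix a multiset $P$ of $N$ points of $\{-1,1\}^r$, where $r$ does not depend on $n$.

With high probability, the sample contains a subsample whose size is Poisson with mean $m/2$. In that subsample, the multiplicities of the points of the cube are independent Poisson variables with mean $m2^{-n-1}$. The $2^{n-r}$ copies $P\times\{y\}$ are disjoint. Thus they occur independently, each with probability at least $c(m2^{-n})^N$. Since
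\[
 2^{n-r}(m2^{-n})^N=2^{n(1-N(1-\hb(\alpha)))+o(n)}\to\infty,
\]
some copy occurs with high probability. Its points are mutually adjacent by Lemma~\ref{lem:cube}. No cluster has more than $N$ elements, so the copy is an entire cluster.

Taking for $P$ one point repeated $N$ times gives $\Theta_+=N$. Taking for $P$ a set that nearly attains $\theta_\alpha$ gives $\Theta_-'\le\theta_\alpha+\op$. Theorem~\ref{thm:cluster} completes the proof.
\end{proof}

\medskip
\noindent\textit{The degree threshold for subgaussian coordinates.}

\begin{proposition}\label{prop:norm-threshold}
Let $X$ be standard Gaussian and $\lambda<1$. If $d\le\sqrt n$ and $d^3\log n/n\to\infty$, then the smallest singular value in \eqref{eq:full-tensor} is $\op\,n^{d/2}$.
\end{proposition}

\begin{proof}
The density of $\norm X$ gives $\Pp\{\norm X\le\sqrt n-y\}\ge e^{-Cy^2}$ for $1\le y\le\sqrt n/4$; see also the radial lower bound in \cite{Hu}. Take $y=c\sqrt{\log m}$, so that this probability is at least $m^{-1/2}$. With high probability, some column then has norm at most $n^{d/2}e^{-dy/\sqrt n}$. Since $\log m\ge cd\log n$, we have $dy/\sqrt n\to\infty$.
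\end{proof}

\medskip
\noindent\textit{Why concentration of quadratic forms is not available.}

\begin{proposition}\label{prop:no-concentration}
In Theorem~\ref{thm:signs}, let $\alpha>0$ and $u=\xi/\sqrt D$. There is a symmetric matrix $A$ of norm one such that $u^{\mathsf T}Au$ takes each of the values $1$ and $(1-2\alpha)^2+o(1)$ with probability $1/2$.
\end{proposition}

\begin{proof}
Let $A$ be the permutation of $\mathcal S$ induced by exchanging the indices $1$ and $2$. Then $u^{\mathsf T}Au=1$ if $X_1=X_2$, and $u^{\mathsf T}Au=\mathcal K(2)$ otherwise. Apply Lemma~\ref{lem:cube}.
\end{proof}

\medskip
\noindent\textit{Additional remarks.}

\begin{remark}
The condition $n\ge7$ in Theorem~\ref{thm:simple} is necessary. Up to sign there are $2^{(n-1)d}$ possible columns. For fixed $2\le n\le6$ we have $n^2>2^{n-1}$. As $d\to\infty$, the sample then contains a repetition with high probability, and $s_{\min}(\Xi)=0$ for $\lambda<1$.
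\end{remark}

\begin{remark}
Two boundary cases are not covered. When $d/n\to1/2$, the clusters are no longer of bounded size and \eqref{eq:H} is not available. When $m/D\to1$, interlacing shows that $s_{\min}^+(\Xi)=\op\sqrt D$, but we obtain no sharp rate. In particular, the conditioning of the square matrix, raised in \cite{Luh}, is not addressed here.
\end{remark}

\end{document}
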